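\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{On the Chromatic Number of Polygon Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the largest chromatic number of the
visibility graph of a simple polygon with clique number at most $\omega$.
It is $\Theta(\omega\log\omega/\log\log\omega)$. The upper bound replaces a
cubic one and comes with a polynomial-time algorithm. The lower bound holds
for polygons that are both monotone and star-shaped, and it shows that no
linear bound exists.
\end{abstract}

\section{Introduction}

Visibility graphs record which parts of a geometric object see one another.
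Those of polygons underlie much of the work on shortest paths and art gallery
problems \cite{Ghosh,ORourke}. Let $P$ be a simple polygon. Its
\emph{visibility graph} $G$ has the vertices of $P$ as its vertices, and two
of them are adjacent if the segment between them avoids the exterior of $P$.
We do not assume general position. We write $\chi(G)$ for the chromatic number
and $\omega(G)$ for the clique number. Logarithms are to base $2$.

Lin and Skiena \cite{LS} asked how hard it is to colour these graphs.
\c{C}a\u{g}{\i}r{\i}c{\i}, Hlin\v{e}n\'y and Roy \cite{CHR} showed that
$4$-colourability can be decided in polynomial time, whereas
$5$-colourability is NP-complete, and they raised the question of
approximation. On the structural side, K\'ara, P\'or and Wood \cite{KPW} asked
whether $\chi$ is bounded by a function of $\omega$. For visibility graphs of
point sets it is not, as Pfender \cite{Pfender} proved. For polygons, Davies,
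Krawczyk, McCarty and Walczak \cite{DKMW} obtained
$\chi\le3\cdot4^{\omega-1}$ by a reduction to so-called capped graphs, and
they conjectured a polynomial bound. Wang \cite{Wang} recently proved their
conjecture, which gives $\chi\le54\omega^3$ for polygons. We know of no
earlier superlinear lower bound.

In this paper we find the true order of growth. Over visibility graphs $G$ of
simple polygons,
\[
 \max\{\chi(G):\omega(G)\le\omega\}
 =\Theta\Bigl(\frac{\omega\log\omega}{\log\log\omega}\Bigr).
\]
For comparison, the corresponding function for circle graphs is
$\Theta(\omega\log\omega)$ \cite{Davies}. In Section~\ref{sec:upper} we prove
the upper bound. The proof gives a polynomial-time
$O(\log\omega/\log\log\omega)$-approximation algorithm for the chromatic
number, which addresses the question of \cite{CHR}. In
Section~\ref{sec:lower} we construct polygons that attain the bound.

\section{Colouring visibility graphs}\label{sec:upper}

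Order the vertices along the boundary, starting anywhere; ``left'', ``right''
and ``interval'' refer to this order. We first replace cliques by a more
flexible structure, called a ladder. We then split the vertex set recursively
into intervals. Every such splitting gives a perfect graph whose colourings
yield colourings of the visibility graph. The clique number of this perfect
graph is controlled by a parameter of the splitting, its load. Finally, we
construct a splitting of small load.

\begin{theorem}\label{thm:upper}
The visibility graph of a simple polygon with clique number $\omega$ has a
proper colouring with $O(\omega\log\omega/\log\log\omega)$ colours. Such a
colouring can be computed in polynomial time from the graph and its boundary
order.
\end{theorem}

\subsection{Ladders}

An ordered graph is \emph{capped} if
\begin{equation}\label{X}
 x\le x'<y\le y'\ \text{ and }\ xy,\,x'y'\in E
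 \quad\Longrightarrow\quad xy'\in E. \tag{X}
\end{equation}
An \emph{ordered hole} is an induced cycle $c_1c_2\dots c_k$ with $k\ge4$ and
$c_1<\dots<c_k$. Geometry enters this section only through the following
known facts. The first is the smallest case of what \cite{DKMW} calls
$\mathcal H$-freeness.

\begin{theorem}[{\cite[Sections 3 and 4]{DKMW}}]\label{thm:known}
The ordered visibility graph of a simple polygon has these properties.
\begin{enumerate}
\item[(a)] If $v_1<\dots<v_6$ and $v_1v_3,v_2v_4,v_4v_6,v_5v_1$ are edges,
then $v_1v_4$ is an edge.
\item[(b)] It has no ordered hole.
\item[(c)] Its vertices can be partitioned, in polynomial time, into three
sets inducing capped graphs.
\end{enumerate}
\end{theorem}

A \emph{ladder} of length $k$ is a sequence
$x_1<y_1\le x_2<y_2\le\dots\le x_k<y_k$ such that $x_iy_j$ is an edge whenever
$i\le j$. We say that it \emph{ends with} $x_ky_k$.

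\begin{lemma}\label{lem:clique}
If the visibility graph of a simple polygon has a ladder of length $k$, then
it has a clique of size $k$.
\end{lemma}

\begin{proof}
Let $k\ge2$. We find a clique $z_1<\dots<z_{k-1}$ such that $z_i\le x_i$ and
$z_i$ is adjacent to $y_j$ for all $j\ge i$; adding $y_k$ then finishes the
proof. Put $z_1=x_1$. Given $z_1,\dots,z_i$ with $i\le k-2$, let $z$ be the
last neighbour of $z_i$ in $[y_i,x_{i+1}]$.

For $j>i$, let $x$ be the first neighbour of $y_j$ in $[z,x_{i+1}]$. The
boundary provides an increasing path from $z$ to $x$. If $x\ne z$, a shortest
increasing path from $z$ to $x$ forms an ordered hole with $z_i$ and $y_j$.
Hence $zy_j$ is an edge. For $m<i$, the vertex $z_m$ is adjacent to $z$: either
$z=y_i$, or Theorem~\ref{thm:known}(a) applies to
$z_m<z_i<y_i<z<y_{i+1}<y_{i+2}$. So we can take $z_{i+1}=z$.
\end{proof}

Until Subsection~\ref{sub:alg}, $G=(V,E)$ is a capped graph with no ladder
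longer than $h$, where $h\ge16$. These assumptions are preserved by reversing
the order, so every statement has a mirror image.

\begin{lemma}\label{lem:ladder}
Suppose that a ladder of length $k$ ends with $xy$, and let $vw$ be an edge.
\begin{enumerate}
\item[(a)] If $x\le v<y\le w$, then a ladder of length $k$ ends with $xw$.
\item[(b)] If $y\le v<w$ and $xw\in E$, then a ladder of length $k+1$ ends
with $vw$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices that $w$ is adjacent to every $x_i$. This follows from \eqref{X},
applied to $x_iy$ and $vw$ in (a), and to $x_iy$ and $xw$ in (b).
\end{proof}

\subsection{A perfect graph of pockets}

A \emph{splitting tree} is a binary tree of nonempty intervals. Its root is
$V$, its leaves are singletons, and every other node is the disjoint union of
its left and right children. A \emph{left sibling} of a vertex $w$ is the left
child of a node whose right child contains $w$.

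The \emph{left load} of a ladder $a_1<w_1\le\dots\le a_m<w_m$ is the number of
pairs $(s,A)$ such that $A$ is a left sibling of $w_s$ containing a neighbour
$f$ of $w_s$ with $w_{s-1}<f\le a_s$. Here $w_0=-\infty$. The \emph{right
load} is defined by the mirror image. The \emph{load} of the tree is the
largest left or right load of a ladder.

\begin{lemma}\label{lem:colour}
If $G$ has a splitting tree of load $\Lambda$, then
$\chi(G)\le8h+16\Lambda+2$.
\end{lemma}

We use an analogue of the bridges in the convex hull trees of \cite{OvL}. Let
$J$ be a node with children $A<B$ that are joined by an edge. Let $a$ be the
first vertex of $A$ with a neighbour in $B$, and $b$ the last vertex of $B$
with a neighbour in $A$. Then $ab\in E$ by \eqref{X}. The open interval
$(a,b)$, if nonempty, is the \emph{pocket} $\Pi(J)$, and $a,b$ are its
\emph{ends}.

The ends of two pockets never alternate. Indeed, if $a',b'\in A$ are adjacent
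and $a'<a<b'<b$, then $a'b\in E$, against the choice of $a$; the case of $B$
is symmetric. So two pockets are nested or disjoint, and disjoint pockets do
not contain each other's ends. The pockets properly inside $\Pi(J)$ are
exactly those that meet it and belong to nodes below $J$. The maximal ones are
the \emph{cells} of $\Pi(J)$. Each cell lies, together with its ends, in $A$
or in $B$. The vertices of $\Pi(J)$ in no cell are its \emph{own} vertices.

If $uw\in E$ and $u<v<w$, then $v$ lies in the pocket of the smallest node
containing $u$ and $w$. This has three consequences.
\begin{itemize}
\item Among the vertices in no pocket, only consecutive ones can be adjacent.
Two colours suffice for them.
\item Among the own vertices of $\Pi(J)$ in $A$, only consecutive ones can be
adjacent. The same holds in $B$.
\item If an edge within $A$ or within $B$ has exactly one end in a cell, then
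its other end is an end of that cell. Otherwise the edge passes over an end of
the cell, and a node below $J$ has a pocket properly containing the cell.
\end{itemize}
Number the own vertices of each pocket in $A$ from left to right, and let $C$
consist of the odd-numbered ones, over all pockets. Changing the parity or the
child gives three more classes. They are treated in the same way, so it
suffices to colour $C$ with $2h+4\Lambda$ colours.

Let $\Pi'$ be a cell of $\Pi=\Pi(J)$. If the right end of $\Pi'$ is an own
vertex of $\Pi$ and lies in $C$, the \emph{wing} of $\Pi'$ is the part of
$\Pi$ to the right of $\Pi'$. Otherwise the wing is the part of $\Pi$ to the
left of $\Pi'$. In particular, cells in $B$ have left wings. Define a graph
$G^*$ on the pockets as follows.
\begin{itemize}
\item Disjoint pockets are adjacent if an edge of $G$ joins them.
\item A pocket $Y\subsetneq\Pi$ is adjacent to $\Pi$ if an edge of $G$ joins
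$Y$ to the wing of the cell of $\Pi$ that contains $Y$.
\end{itemize}
If an own vertex $f\in C$ of $\Pi$ has a neighbour in a cell, then $f$ lies in
the wing of that cell. This is clear for cells in $B$. For a cell in $A$, the
vertex $f$ is one of its ends, and the other end, being adjacent to $f$, is
not an own vertex of $\Pi$ in $C$. Consequently, a proper colouring of $G^*$
gives a proper colouring of $C$, in which each vertex takes the colour of the
smallest pocket containing it.

\begin{lemma}\label{lem:perfect}
The graph $G^*$ is perfect.
\end{lemma}

\begin{proof}
We use three properties, each of which also holds in the mirror image.
\begin{enumerate}
\item[(A)] Let $Y<Y'$ be disjoint adjacent pockets. A vertex $f$ to the left of
$Y$ that has a neighbour in $Y$ also has one in $Y'$.
\item[(B)] If $Y\subsetneq\Pi$, $X\not\subseteq\Pi$ and $X$ is adjacent to
$Y$, then $X$ is adjacent to $\Pi$.
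\item[(C)] If an edge of $G$ joins two cells of a pocket, then one of them
lies in the wing of the other.
\end{enumerate}
For (A), one use of \eqref{X} makes $f$ adjacent to the right end of $Y$, and
a second gives the neighbour in $Y'$. Property (B) follows from the
definition; it plays the role of a star cutset \cite{Chvatal}. In (C), the
edge must join the two children of the node, so the right cell has a left
wing. By (A), adjacency among pairwise disjoint pockets, directed from left to
right, is transitive.

By the strong perfect graph theorem \cite{CRST}, it suffices to exclude an
induced subgraph $H$ that is an odd cycle of length at least $5$ or the
complement of an odd cycle of length at least $7$. Such an $H$ is not a
comparability graph, so it has two nested members. Choose $\Pi\in H$ minimal
among the members that properly contain another member. The members properly
inside $\Pi$ are then pairwise disjoint.

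Let $D$ be the set of members of $H-\Pi$ not adjacent to $\Pi$. It induces a
path with a positive even number of members, and every member of $H-\Pi$ has a
neighbour in $D$. By (B), some member of $D$ is inside $\Pi$, and then all of
them are. By (C), they all lie in one cell $\Pi'$.

Let $X\in H$ be adjacent to $\Pi$. By the choice of $\Pi$, either $X$ is
disjoint from all members of $D$, or $X\supsetneq\Pi$. A \emph{contact} of $X$
is a vertex with a neighbour in a member of $D$, taken from $X$ in the first
case, and from the wing of the cell of $X$ containing $\Pi$ in the second.
Thus $X$ is adjacent to $Y\in D$ exactly when some contact of $X$ has a
neighbour in $Y$.

Every contact lies to the left of all members of $D$ or to the right of all of
them. This is clear if $X\not\subseteq\Pi$. Otherwise, a failure would put $X$
between two adjacent members $Y,Y'$ of $D$, and hence inside $\Pi'$. Some
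vertex of the wing of $\Pi'$ has a neighbour in $X$. By \eqref{X} it has one in
$Y$ or in $Y'$, which contradicts the definition of $D$.

\emph{We claim that if $X\ne X'$ have a left contact $f$ and a right contact
$f'$, respectively, then they are adjacent.} Let $Y$ be the rightmost member
of $D$ with a neighbour of $f$. If $Y$ is not the rightmost member of $D$,
there are adjacent members $Y'\le Y<Y''$ of $D$, and (A) or \eqref{X} gives
$f$ a neighbour in $Y''$. So $f$ has a neighbour in the rightmost member.
Likewise $f'$ has one in the leftmost member, and $ff'\in E$ by \eqref{X}.
This proves the claim if neither $X$ nor $X'$ contains $\Pi$.

By symmetry, assume now that $X\supsetneq\Pi$. The cell $X_0$ of $X$
containing $\Pi$ has a left wing. If $X'\not\subseteq X$, or if
$\Pi\subsetneq X'\subsetneq X$, the claim follows from (B). Otherwise
$f'\in X'\subsetneq X$. If $X'\subseteq X_0$, the edge $ff'$ proves the claim.
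If not, $X'$ lies in a cell to the right of $X_0$. By (C), the wing of that
cell contains $X_0$, in which $f'$ has a neighbour. The claim follows.

By transitivity, the directions alternate along the path $D$. As it has an
even number of members, we can write it as $Y_1\dots Y_k$ with $Y_1<Y_2$ and
$Y_{k-1}<Y_k$. In $H$, some neighbour $X$ of $\Pi$ is adjacent to $Y_1$ but not
to $Y_2$, and another neighbour $X'$ is adjacent to $Y_k$ but not to
$Y_{k-1}$. By (A), $X$ has a right contact and $X'$ has a left contact. Every
neighbour of $\Pi$ in $H$ has a contact, and these neighbours induce a
connected subgraph of the complement of $H$. Hence two non-adjacent ones have
contacts on opposite sides, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
It remains to show that a clique of $G^*$ has at most $2h+4\Lambda$ members.
Let its inclusion-minimal members be $Y_1<\dots<Y_m$, where $Y_s=(a_s,w_s)$.
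For $s<s'$, two uses of \eqref{X} give $a_sw_{s'}\in E$. So the ends form a
ladder, and $m\le h$.

At most $m-1$ other members have some $Y_s$ in each of two different cells,
since such a member is the smallest pocket containing $Y_s\cup Y_{s+1}$ for
some $s$. Each remaining member $\Pi$ has all of its $Y_s$ in one cell.
Suppose that this cell has a left wing, and let $Y_s$ be the first one in it.
Some vertex $f$ of the wing has a neighbour in $Y_s$. Then $fw_s\in E$ by
\eqref{X}, and $w_{s-1}<f\le a_s$ because $\Pi$ is disjoint from the earlier
minimal members. Moreover, $\Pi$ is the smallest pocket containing
$\{f\}\cup Y_s$.

Let $A$ be the left sibling of $w_s$ containing $f$, and let $J$ be its parent.
Either $f$ is the left end of $\Pi(J)$, or $\Pi(J)$ contains $\{f\}\cup Y_s$.
In the latter case $\Pi=\Pi(J)$, because a smaller pocket has both ends in one
child of $J$. So each pair $(s,A)$ counted by the left load accounts for at
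most two members. Right wings are symmetric.
\end{proof}

\subsection{Constructing the splitting tree}

Balanced subdivision of the boundary, in the spirit of \cite{DM}, suggests a
binary search among $h$ positions. Such a search creates about $\log h$
siblings on each side. A lopsided search creates only $O(\log h/\log\log h)$
siblings on one side, but more on the other. We shall choose the favoured side
so that the other side rarely pays this price. Put
\[
 d=\lceil\log(h+1)\rceil,\qquad L=d^4,\qquad \kappa=\lceil\sqrt d\,\rceil,
 \qquad r=\lceil\log d\rceil,\qquad M=\kappa^r.
\]
For an interval $I$ and $v\in I$, let $\lambda(v,I)$ be the largest length of
a ladder ending with an edge $xv$ such that $x$ is to the left of $I$. A
maximum over an empty set is $0$.

\paragraph{Rounds and phases.}
The tree is grown from the root in \emph{rounds}. A round takes a current leaf
$I$ with $|I|\ge2$, its \emph{input}, and attaches a subtree whose leaves are
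its \emph{outputs}. All the data below belong to a path from the root, and each
output inherits its own copy. The rounds on a path are numbered $1,2,\dots$
They are grouped into \emph{left phases} and, independently, into \emph{right
phases}. We describe the left side. The right side is its mirror image, and
its data $\alpha',\beta'$ carry primes.

Let $I_t$ be the first input of left phase $t$, with $I_0=I_1=V$. During this
phase, the \emph{height} of $v\in I_t$ is $\lambda(v,I_{t-1})$. For an interval
$I\subseteq I_t$, let $\hi(I)$ be the largest height in $I$, and let $\lo(I)$
be the largest height in the part of $I_t$ to the left of $I$. Let $O$ be an
output with $|O|\ge2$. The phase \emph{continues} in $O$ if $\lo(O)<\hi(O)$.
Otherwise it is \emph{completed} with \emph{result} $\lo(O)$, and $I_{t+1}=O$.

Every input $I$ satisfies $\lo(I)\le\hi(I)$, and its outputs satisfy
$\lo(I)\le\lo(O)\le\hi(I)$ and $\hi(O)\le\hi(I)$. So the result lies in
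$[\lo(I),\hi(I)]$ for every input $I$ of the phase. Also,
\begin{equation}\label{eq:result}
 \text{the result of phase $t$ is at least $\lambda(v,I_{t-1})$ for every
 $v\in I_{t+1}$.}
\end{equation}

\paragraph{Tests.}
To \emph{test} $(J,k)$ in a round with input $I\subseteq J$ means to mark the
first $v\in I$ with $\lambda(v,J)\ge k$, if there is one. Marked vertices
become singleton outputs. To \emph{test height} $k$ means to test
$(I_{t-1},k)$. After this test, every non-singleton output has $\lo\ge k$ or
$\hi<k$. Hence
\begin{equation}\label{eq:test}
 \text{if the phase continues in $O$, then no tested height lies in
 $(\lo(O),\hi(O)]$.}
\end{equation}

\paragraph{Stamps and counters.}
For $k\ge1$, the \emph{stamp} $\beta(k)$ is the number of the last round that
completed a left phase with result less than $k$, or $0$ if there is none. It
is nondecreasing in $k$.

For $0\le i<2^d$, \emph{block} $i$ is the set $\{iL,\dots,(i+1)L-1\}$. A
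\emph{dyadic set} consists of the blocks $p2^e,\dots,(p+1)2^e-1$ for some
integers $p,e\ge0$. Each block lies in $d+1$ dyadic sets. For each block, fix a
partition of the later blocks into at most $d$ dyadic sets. We keep a counter
$c(i,S)$, initially $0$, for every dyadic set $S$ and every block $i\in S$.

\paragraph{One round.}
A round with input $I$ has four steps.
\begin{enumerate}
\item Do the following for the left side, and its mirror image for the right.
Test the heights $\lo(I)$ and $\lceil(\lo(I)+\hi(I))/2\rceil$. For every
earlier input $J$ of the current phase, test $(J,k)$ for all $k$ with
$k_J-L<k\le k_J$, where $k_J=\max_{v\in I}\lambda(v,J)$.

\item For $v\in I$, let $\alpha(v)$ be the largest height of a vertex
$u\in I_t$ with $u\le v$. Since $\alpha$ is nondecreasing and $\alpha'$ is
nonincreasing, the set
\[
 I^+=\{v\in I:\ \beta'(\alpha'(v)+1)\le\beta(\alpha(v)+1)\}
\]
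is a final segment of $I$. Put $I^-=I\setminus I^+$. The round \emph{favours
the right} on paths entering $I^+$, and \emph{favours the left} on paths
entering $I^-$.

\item If $I^+$ is nonempty, mark its first vertex $v$, and put $b=\alpha(v)$
and $j=\alpha'(v)$. \emph{Protect} the left block containing $b$. For each
dyadic set $S$ in the partition of the later blocks, and each value taken by
$c(\cdot,S)$, also protect the last block of $S$ with that value. Test the
left heights $k$ and $k+1$ for every $k$ in a protected block.

On the right side make the \emph{fine} tests. These are the heights
$\lo+\lceil i(\hi-\lo)/M\rceil$ for $0\le i\le M$, where $\lo$ and $\hi$ are
the right-side values of $I$.

The marks from this step are used only within $I^+$, which suffices for
\eqref{eq:test} in the outputs there. Treat $I^-$ by the mirror image.

\item Split $I$ into $I^-$ and $I^+$ if both are nonempty. In each part,
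isolate all marks other than the fine ones by a balanced binary tree. Fine
marks cut each resulting interval into at most $2M+3\le\kappa^{r+1}$ pieces.
Separate these by a $\kappa$-ary tree of depth at most $r+1$. Make it binary
by splitting off the children of each node one at a time, starting from the
side that is not favoured. This last tree adds at most $r+1$ siblings on the
favoured side, and at most $\kappa(r+1)$ on the other.
\end{enumerate}
Step 1 always marks a vertex, so the construction terminates. On a path
through a non-singleton output in $I^+$, the numbers $b,j$ of Step 3 satisfy
\begin{equation}\label{eq:ticket}
 \beta'(j+1)\le\beta(b+1)
\end{equation}
at the start of the round. Moreover, the current left phase can only be
completed with result at least $b$, and the current right phase only with
result at most $j$.

\paragraph{Updating the counters.}
A left phase is \emph{bad} if it continues after some round that favours the
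right. The first such round is its \emph{witness}. When a left phase is
completed with result in block $i$, we reset all counters of later blocks to
$0$. If the phase is bad, then by \eqref{eq:test} block $i$ was not protected
in the witness round. As the result is at least $b$, block $i$ lies in one of
the dyadic sets $S$ used in that round, and we increase $c(i,S)$ by one.

\begin{lemma}\label{lem:rounds}
The following statements and their mirror images hold on every path.
\begin{enumerate}
\item[(a)] Every left phase has at most $d$ rounds.
\item[(b)] No counter exceeds $2d$.
\item[(c)] Every round adds $O(d/\log d)$ left siblings. The rounds of one
left phase that favour the left add $O(d/\log d)$ left siblings in total.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The width $\hi-\lo$ starts below $2^d$. By \eqref{eq:test}, every round
after which the phase continues at least halves the width and leaves it at
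least $1$.

(b) The counters behave like ranks in union by rank. Fix a dyadic set $S$ with
least height $k_0$. If $k_0=0$, its counters are never increased, so let
$k_0\ge1$. Put $\Phi=\sum_{i\in S}(2^{c(i,S)}-1)$. Counters do not change
during a phase. Thus, when $c(i,S)$ is increased, a later block of $S$ has the
same value, since $i$ was unprotected. That block is reset, so $\Phi$ grows by
at most $1$.

Consider any moment, and let $\tau=\beta(k_0)$ at that moment. Just after round
$\tau$, or initially if $\tau=0$, we had $\Phi=0$. Every later increase for $S$
has a witness round after $\tau$ in which $b<k_0$. By \eqref{eq:ticket},
$\beta'(j+1)\le\tau$ in that round. Once the right phase containing it is
completed, $\beta'(j+1)$ exceeds $\tau$ for ever. Hence the witness rounds with
a given $j\in\{0,\dots,h\}$ all lie in one right phase. It follows that
$\Phi\le(h+1)d<2^{2d}$.

(c) By (a) and (b), a round has $O(d^2L)$ marks other than the fine ones. It
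therefore adds $O(\log d)$ siblings on the favoured side and
$O(\sqrt d\log d)=O(d/\log d)$ on the other. If a left phase continues after a
round favouring the left, the fine tests divide its width by at least $M$. So
at most $1+d/\log M=O(d/\log^2d)$ rounds of the phase favour the left.
\end{proof}

\subsection{Bounding the load}

\begin{lemma}\label{lem:load}
The splitting tree constructed above has load $O(hd/\log d)$.
\end{lemma}

\begin{proof}
By symmetry, we only bound the left load of a ladder
$a_1<w_1\le\dots\le a_m<w_m$. All phases below are left phases. For every
counted pair $(s,A)$ choose one vertex $f$ as in the definition. Call it a
\emph{representative} with \emph{owner} $w_s$. The representatives are
distinct. The round and the phase \emph{of} $f$ are those that create $A$, on
the path to $w_s$. The \emph{value} of $f$ is the largest length of a ladder
ending with $xw_s$ for some $x\le f$. It lies in $\{1,\dots,h\}$.

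The next three facts follow from \eqref{X} and Lemma~\ref{lem:ladder}.
\begin{enumerate}
\item[(R1)] If $f$ has value $\mu$ and owner $w_s$, and $s'\ge s$, then
$fw_{s'}\in E$, and a ladder of length $\mu$ ends with $xw_{s'}$ for some
$x\le f$.
\item[(R2)] Values are nondecreasing from left to right, and they increase
when the owner changes.
\item[(R3)] Let $f<f'$ have the same owner. If a ladder of length at least
$\mu$ ends with $xz$, where $x\le f<z\le f'$, then the value of $f'$ exceeds
$\mu$.
\end{enumerate}
Let $F_\mu$ be the set of representatives of value $\mu$. By (R2), they have a
common owner.

\smallskip\noindent\emph{Claim 1. The members of $F_\mu$ belong to at most
three phases.}

Suppose that $f_1<\dots<f_4$ in $F_\mu$, with owner $w$, belong to phases
$t_1<\dots<t_4$. Put $J=I_{t_1+1}$, so that $f_1$ is to the left of $J$. For
$t_1+2\le t<t_4$, the result of phase $t$ is at least
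$\lambda(w,I_{t-1})\ge\mu$ by \eqref{eq:result}. So some $z_t\in I_t$ to the
left of $I_{t+1}$ has $\lambda(z_t,I_{t-1})\ge\mu$.

We show by induction that $\lambda(z_t,J)\ge\mu$. This is clear for $t=t_1+2$.
For larger $t$, let a ladder of length $\mu$ end with $xz_t$, where $x$ is to
the left of $I_{t-1}$. If $x$ is to the left of $J$, we are done. Otherwise,
induction gives a ladder of length $\mu$ ending with $x'z_{t-1}$, where $x'$ is
to the left of $J$. Then $x'<x<z_{t-1}<z_t$, and Lemma~\ref{lem:ladder}(a)
applies. Now $f_2\in J$ and $f_2<z_{t_3}<f_4$, so by (R3) the value of $f_4$
exceeds $\mu$. This contradiction proves Claim~1.

\smallskip
Call $\mu$ \emph{heavy} if $F_\mu$ has members $f_1<\dots<f_4$ in four
different rounds of one phase, and the round of $f_1$ favours the right. If
$\mu$ is not heavy, then in each phase at most three rounds favouring the right
have members of $F_\mu$. By Claim~1 and Lemma~\ref{lem:rounds}, we then have
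$|F_\mu|=O(d/\log d)$. If $\mu$ is heavy, we still have
$|F_\mu|=O(d^2/\log d)$.

\smallskip\noindent\emph{Claim 2. Every block contains $O(d^3)$ heavy values.}

Let $\mu^*$ be the largest heavy value in the block, and $w^*$ its owner. Take
any heavy $\mu$ in the block, with owner $w\le w^*$. Fix $f_1,\dots,f_4$ as
above. Let $t$ be their phase, and let $J_1\supset\dots\supset J_4$ be the
inputs of their rounds.

We first show that $w^*\in J_3$. We have $\lambda(w,J_2)\ge\mu$. If $(J_2,\mu)$
were tested in the round with input $J_3$, it would mark a vertex $z\le w$.
This vertex becomes a singleton, so it is to the left of $J_4$. Thus
$f_2<z<f_4$, which contradicts (R3). By Step 1, therefore, some $z\in J_3$ has
$\lambda(z,J_2)\ge\mu+L$. Suppose that $w^*\notin J_3$. Then $f_2<z<w^*$, and
Lemma~\ref{lem:ladder}(a), with the edge $f_2w^*$, gives a ladder of length
$\mu+L$ ending with $xw^*$ for some $x<f_2$. Hence $\mu^*\ge\mu+L$, which is
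impossible within a block.

So the paths to $w$ and $w^*$ agree down to $J_3$, and $t$ is a bad phase on
the path to $w^*$. We call it the phase \emph{assigned} to $\mu$, and work on
this path from now on. Different heavy values have their vertices $f_1$ in
different rounds, because $f_2$ for the smaller value precedes $f_1$ for the
larger. Each phase is thus assigned to at most $d$ values.

Next, if the assigned phase $t$ is completed, its result $R$ is at most
$\mu^*$. Indeed, the round with input $J_2$ marks the first vertex of height
at least $\lo(J_2)$. The phase continues in the output $O$ containing $J_3$,
so $\hi(O)>\lo(J_2)$ and the marked vertex is to the left of $O$. Hence the
maximum that defines $R$ is attained at some $z\in J_2$ with $z<w^*$. If $R>0$,
a ladder of length $R$ ends with $xz$, where $x<f_1<z<w^*$.
Lemma~\ref{lem:ladder}(a), with the edge $f_1w^*$, shows that $R\le\mu^*$.

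Let $t_0$ be the earliest assigned phase, say assigned to $\mu_0$. By (R1) and
\eqref{eq:result}, every completed phase $t\ge t_0+2$ has result at least
$\mu_0$. No such phase resets the counters of our block. If it is assigned,
its result lies in the block, so it increases one of them. The block has $d+1$
counters, each at most $2d$. Allowing for $t_0$, $t_0+1$ and the last phase on
the path, there are at most $2d(d+1)+3$ assigned phases. This proves Claim~2.

\smallskip
The values meet at most $h/L+1$ blocks. The number of representatives is
therefore at most
\[
 h\cdot O(d/\log d)+(h/d^4+1)\cdot O(d^3)\cdot O(d^2/\log d)=O(hd/\log d).
 \qedhere
\]
\end{proof}

\subsection{Computing a colouring}\label{sub:alg}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Partition the visibility graph into three capped graphs by
Theorem~\ref{thm:known}(c), and give them disjoint palettes. For each of them,
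let $h$ be the larger of $16$ and the length of its longest ladder.
Lemma~\ref{lem:clique} gives $h\le\max\{16,\omega\}$, and
Lemmas~\ref{lem:colour} and~\ref{lem:load} give the required number of
colours.

By Lemma~\ref{lem:ladder}(b), the largest length $\ell(vw)$ of a ladder ending
with an edge $vw$, where $v<w$, satisfies
\[
 \ell(vw)=1+\max\{\ell(xy):\ x<y\le v,\ xy\in E,\ xw\in E\}.
\]
So $h$ and all values of $\lambda$ can be computed in polynomial time. A
splitting tree has fewer than $2|V|$ nodes, and each round takes polynomial
time. It remains to colour the graphs $G^*$ optimally. For perfect graphs this
can be done in polynomial time \cite{GLS}.
\end{proof}

\section{Polygons that need many colours}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal. The construction lays out
all branches of a strategy for an on-line colouring game, a method developed
for intersection graphs by Krawczyk and Walczak \cite{KW}. Our strategy offers
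a choice. A colouring may spend $g^2$ colours on a set that costs only $O(g)$
in clique number. If it does not, the colours that it repeats let us force $g$
new colours at a cost of $1$.

\begin{theorem}\label{thm:lower}
For every sufficiently large $\omega$ there is a monotone, star-shaped simple
polygon whose visibility graph has clique number at most $\omega$ and
chromatic number $\Omega(\omega\log\omega/\log\log\omega)$.
\end{theorem}

A \emph{terrain} is a finite set of points with distinct abscissae, no three
of them collinear, joined from left to right by a polygonal line. Two of its
points \emph{see} each other, and are adjacent, if all its points between them
are below their segment. Visibility is preserved by translations, vertical
shears, positive scalings of the axes, and small perturbations. Adding points
below the polygonal line does not change the visibility among old points. All
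conditions imposed below are open, so we can always keep the points in general
position.

Our terrains have distinguished points called \emph{watchers}. Each watcher
comes with a set of $q$ of its left neighbours, its \emph{row}. A row is
\emph{rainbow} in a colouring if its points have distinct colours.

\begin{lemma}\label{lem:gadget}
Let $q\ge2$, $k\ge0$ and $K=(q-1)^k$. Let $U_K<\dots<U_0$ be disjoint bounded
open intervals, and say that a point has \emph{index} $j$ if its abscissa is in
$U_j$. There is a terrain $\Gamma$, all of whose points have indices, with
watchers and with points $a_j$ of index $j$ for $1\le j\le K$, such that:
\begin{enumerate}
\item[(a)] $\omega(\Gamma)\le2k+1$;
\item[(b)] the right neighbours of $a_j$ have indices less than $j$ and are not
watchers;
\item[(c)] in every proper colouring with no rainbow row, some $a_j$ has $k$
right neighbours of distinct colours, and each of these colours also occurs on
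a point of index at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, take the single point $a_1$ and no watcher. Let $k\ge1$ and
$K'=(q-1)^{k-1}$. Choose points $p_i$ of index $iK'$, for $0\le i<q$, on a
strictly concave curve. Add a watcher of index $0$ to the right of $p_0$ and
above all lines through two of the $p_i$. It sees all the $p_i$, which form its
row. Compress these $q+1$ points vertically towards the line $y=1$, until every
line through two of them is above $y=1/2$ over the whole range of the
intervals.

For $1\le i<q$, build $\Gamma_i$ by induction on
$U_{iK'},\dots,U_{(i-1)K'}$, trimmed to lie strictly between $p_i$ and
$p_{i-1}$. It supplies further watchers, and the points $a_j$ with
$(i-1)K'<j\le iK'$. Compress $\Gamma_i$ towards $y=0$, until it is below
$y=1/2$ and $p_{i-1}$ sees all of it.

Outside $\Gamma_i$, the points of $\Gamma_i$ can see only $p_i$ and $p_{i-1}$.
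Among the $p_i$, only consecutive ones see each other. This gives (a) and (b).
If no row is rainbow, then $p_{i-1}$ and $p_{i'}$ have the same colour for some
$i'\ge i$. Apply (c) to $\Gamma_i$, obtaining $a_j$ and $k-1$ of its right
neighbours. We add $p_{i-1}$ to them. It sees all of them, and its colour
occurs on $p_{i'}$, whose index is at least $iK'\ge j$.
\end{proof}

\begin{lemma}\label{lem:dig}
Let $g\ge2$, $q=g^2$ and $K=(q-1)^g$, and let $Z\ge gK$ be an integer. There is
a terrain $T$ with watchers such that:
\begin{enumerate}
\item[(a)] $\omega(T)\le4Z$;
\item[(b)] the left neighbourhood of each watcher has clique number at most
$2g+2$;
\item[(c)] every proper colouring has a rainbow row or uses at least $gZ$
colours.
\end{enumerate}
\end{lemma}

\begin{proof}
We grow $T$ while keeping a set of \emph{open} points. An open point $a$ has a
vector $(n_1,\dots,n_K)$ of nonnegative integers with sum at most $Z$. Its
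right neighbours are partitioned into consecutive, possibly empty, groups
$Y_K<\dots<Y_1$. We maintain that none of them is a watcher, and that each
$Y_j$ is the union of at most $n_j$ points and a set of clique number at most
$2g+1$. We start with a single open point with the zero vector.

While some open point $a$ has $\sum n_j<Z$, we dig a \emph{pit} immediately to
its right, as follows. The slopes from $a$ to its right neighbours increase
from left to right, and after a shear they are positive. Choose
$\theta_0>\dots>\theta_K>0$ such that the slopes to $Y_j$ lie in
$(\theta_j,\theta_{j-1})$.

In a separate picture, put $b=(0,1)$, let $U_j$ be a very short interval around
$-1/\theta_j$, and take $\Gamma$ from Lemma~\ref{lem:gadget} with $k=g$.
Compress $\Gamma$ towards $y=0$. Then, from every point of index $j$, the
largest slope to a point on its right is the slope to $b$, and this slope is as
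close to $\theta_j$ as we wish. The pit is $\Gamma\cup\{b\}$. Put a point to
its left, so high that its slopes to the pit are smaller than the slope of
every line through $a$ and another old point. Translate the picture so that
this point becomes $a$, and shrink it towards $a$.

Once the pit is small enough, it lies below the edge from $a$ to its successor,
if there is one. (The first pit is simply appended.) It also has the following
properties.
\begin{enumerate}
\item[(P1)] It sees nothing to the left of $a$.
\item[(P2)] Among the old points to the right of $a$, it sees only neighbours
of $a$. A point of $\Gamma$ of index $j$ sees exactly $Y_1\cup\dots\cup Y_j$
among them.
\end{enumerate}
Indeed, in (P1) the view is blocked by $a$. In (P2), general position ensures
that old points block exactly the views that they block from $a$. The pit
itself blocks exactly the directions below $b$.

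Now close $a$ and open $a_1,\dots,a_K$. The point $a_j$ receives the vector
$(n_1,\dots,n_{j-1},n_j+1,0,\dots,0)$. It keeps the groups
$Y_1,\dots,Y_{j-1}$. Its $j$th group consists of $Y_j$, the point $b$, and its
right neighbours in $\Gamma$. Its later groups are empty. By
Lemma~\ref{lem:gadget}(b) and (P2), these neighbours in $\Gamma$ see nothing in
$Y_j$, so the invariants hold for $a_j$. By (P1), the other open points gain no
right neighbours. The new vectors are lexicographically larger than the old
one, and there are finitely many vectors. Hence the process terminates.

A clique whose latest point is created in the pit at $a$ lies within the pit,
the point $a$, and $Y_1\cup\dots\cup Y_K$. Its size is thus at most
$(2g+3)+Z+K(2g+1)\le4Z$. The left neighbours of a watcher in this pit lie in
$\Gamma\cup\{a\}$ by (P1), and by (P2) no later pit adds to them. This proves
(a) and (b).

For (c), fix a proper colouring with no rainbow row. We follow a sequence of
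points, each open at some time, such that $Y_1\cup\dots\cup Y_j$ carries at
least $g(n_1+\dots+n_j)$ colours for every $j$. The initial point qualifies.
If $a$ qualifies and $\sum n_j<Z$, apply Lemma~\ref{lem:gadget}(c) to its pit.
Some $a_j$ has $g$ right neighbours in $\Gamma$ with distinct colours, all of
which occur on points of index at least $j$. By (P2), none of these colours
occurs in $Y_1\cup\dots\cup Y_j$. So $a_j$ qualifies too. Eventually
$\sum n_j=Z$, and we have found $gZ$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g$ be the largest integer with $8g^{2g+1}\le\omega$, so that
$g=\Theta(\log\omega/\log\log\omega)$. Put $m=\lfloor\omega/(8g)\rfloor$ and
$Z=gm$. Since $m\ge g^{2g}\ge K$, Lemma~\ref{lem:dig} provides a terrain $T$.

Let $T_0$ be a single point. Obtain $T_{i+1}$ from $T$ by inserting a copy of
$T_i$ immediately to the left of each watcher $o$, one watcher at a time. Shear
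and place the copy so that all slopes within it, and all slopes from it to $o$,
exceed every slope among the points already present. Then shrink it towards
$o$. A small enough copy lies below the polygonal line and sees nothing to the
right of $o$. Among the old points on its left, each of its points sees exactly
the left neighbours of $o$ in $T$. In particular, different copies do not see
each other.

A clique meeting a copy has at most $2g+3$ points outside it. Hence
$\omega(T_i)\le4Z+i(2g+3)$, and $\omega(T_m)\le7.5Z$. A proper colouring of
$T_{i+1}$ either uses $gZ$ colours on $T$, or has a rainbow row. In the latter
case, the $g^2$ colours of that row are all absent from a copy of $T_i$.
Therefore
\[
 \chi(T_{i+1})\ge\min\{gZ,\ g^2+\chi(T_i)\},
 \qquad\text{and so}\qquad
 \chi(T_m)\ge g^2m\ge g\omega/16.
\]

Finally, add a point whose abscissa is strictly between those of the two ends
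of $T_m$ and which is above all lines through two points of $T_m$. Join it to
both ends. The resulting simple polygon is monotone, and star-shaped from the
new point. The visibility among the points of $T_m$ is unchanged, and the
clique number is at most $7.5Z+1\le8Z\le\omega$.
\end{proof}

\section{Conclusions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the order of the best
bound on the chromatic number of a polygon visibility graph in terms of its
clique number. The upper bound uses only the boundary path and
Theorem~\ref{thm:known}, so it also holds for the pseudo-polygons considered in
\cite{DKMW}. The lower bound shows that the ratio
$O(\log\omega/\log\log\omega)$ cannot be improved by any approximation
algorithm that compares its output only with the clique number. We have not
optimised the constants. Our algorithm also relies on the general method for
colouring perfect graphs, and it would be useful to colour the graphs of
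pockets by a direct combinatorial procedure.

\end{document}
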